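\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title[A short existence proof for the supercooled Stefan problem]{A short proof of existence for the supercooled Stefan problem in general dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Choi, Kim and Kim on the global existence of maximal weak solutions to the supercooled Stefan problem. The proof needs no regularity of the initial domain, and it allows the initial data to equal $1$ on a set of positive measure.

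The final shape of the ice is read off from a minimizing sequence of an explicit functional on subharmonic functions. One first variation shows that this shape is both reachable and optimal. The solution is then the negative time derivative of the solution to a parabolic obstacle problem. No duality theorem, dual attainment or Skorokhod embedding theory is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The purpose of this paper is to give a simple construction of global solutions to the supercooled Stefan problem
\begin{equation}\label{eq:stefan}
(\eta-\chi_{\{\eta>0\}})_t-\frac12\Delta\eta=0\quad\hbox{ in }\R^d\times(0,\infty).
\end{equation}
The set $\{\eta>0\}$ is occupied by water at temperature $-\eta$. It shrinks as the water freezes and releases a unit amount of latent heat.

\medskip

The problem is unstable. Already on the line the interface can blow up in finite time \cite{She70}; see \cite{DNS22} for the continuation of solutions past such times. In higher dimensions, solutions were first obtained for specially prepared data \cite{DF84,KK24}. The first general existence theorem is due to Choi, Kim and Kim \cite{CKK24}. Chu, Kim and Munoz \cite{CKM25} extended it to rough domains and studied the structure of the solutions, and uniqueness of maximal solutions in one dimension is proved in \cite{CKM25,ChKM26}.

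\medskip

The hypothesis of \cite{CKK24} says that Brownian motion can spread the initial data to a density below $1$ without leaving the initial domain. It is phrased in terms of the subharmonic order $\le_{SH}$, which is recalled in Section~\ref{sec:order}.

\begin{definition}\label{def:C0}
Let $\eta_0\ge0$ be bounded with compact support, and put $U:=\{\eta_0>0\}$. Condition $(C_0)$ holds if there are $\delta\in(0,1)$ and a density $\nu_0\le\delta\chi_U$ such that $\eta_0\le_{SH}\nu_0$ with respect to $U$.
\end{definition}

We can now state the main theorem. Weak solutions are understood as in \cite{CKK24}; see Definition~\ref{def:weak}.

\begin{theorem}\label{thm:A}
Suppose that $\eta_0$ satisfies $(C_0)$ and that $U=\{\eta_0>0\}$ is open and bounded. Then \eqref{eq:stefan} has a weak solution $\eta\in L^1(\R^d\times[0,\infty))$ with initial data $\eta_0$ such that:
\begin{itemize}
\item the set $\{\eta>0\}\subset\R^d\times(0,\infty)$ is open, and the initial domain $\limsup_{t\to0^+}\{\eta(\cdot,t)>0\}$ is $U$ minus a null set;
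\item $\eta$ is maximal in the sense of Definition~\ref{def:maximal}.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.2]{CKK24} without its two further assumptions, that $\partial U$ is Lipschitz and that $|\{\eta_0=1\}|=0$. The first was already removed in \cite{CKM25}. The removal of the second appears to be new.

Maximality refers to the \emph{transition zone}, the part of $U$ that eventually freezes:
\[
\Sigma(\eta):=\{x\in U\ |\ \eta(x,t)=0\hbox{ for some }0<t<\infty\}.
\]

\begin{definition}[Maximal solution \cite{CKK24}]\label{def:maximal}
A weak solution $\eta$ with initial data $\eta_0$ and initial domain $U$ is \emph{maximal} if every weak solution $\tilde\eta$ with the same data and with $\chi_{\Sigma(\eta)}\le_{SH}\chi_{\Sigma(\tilde\eta)}$ equals $\eta$ a.e.
\end{definition}

The proof in \cite{CKK24} optimizes the law of a stopped Brownian motion under a density constraint. It establishes duality by the Fenchel--Rockafellar and Sion theorems, and dual attainment by the Koml\'os theorem. It deduces that the optimal law is a characteristic function. The passage to \eqref{eq:stefan} then relies on the theory of optimal Skorokhod embeddings and their Eulerian description \cite{BCH17,GKP19,KK24}.

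\medskip

Our approach has two steps. In Section~\ref{sec:saturation} we take a minimizing sequence for
\[
J(\psi)=\int_U(\psi_+-\nu_0\psi)\,dx\qquad\hbox{among potentials with }\tfrac12\Delta\psi\ge1\hbox{ in }U.
\]
A subsequence has an a.e.\ limit $\psi$, and we \emph{define} the ice to be $\Sigma=\{\psi\ge0\}$. There is no need to show that $\psi$ is a minimizer. Since $J$ is homogeneous and its domain is convex, a first variation along the sequence gives the single inequality \eqref{eq:key}. That inequality says both that $\Sigma$ can be reached from $\nu_0$ and that it is optimal. Starting from $\nu_0$ rather than $\eta_0$ makes $J$ visibly nonnegative, and it also disposes of the set $\{\eta_0=1\}$.

In Section~\ref{sec:main} we solve a parabolic obstacle problem whose time derivative is \eqref{eq:stefan} with latent heat $\chi_\Sigma$ in place of $1$. It remains to see that nothing freezes outside $\Sigma$. As $U\setminus\Sigma=\{\psi<0\}$ is open, this follows from the strong maximum principle.

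\medskip

Several ingredients come from earlier work. The idea of obtaining the ice from an optimization problem, and of saturating the constraint by means of a strictly subharmonic dual variable, is from \cite{CKK24}. The functional $J$ is a version of the dual functional there, in the form written in \cite{CKM25}. The latter paper also notes its relation to best $L^1$ approximation by harmonic and subharmonic functions (see e.g.\ \cite{GHR88}). Lemma~\ref{lem:flat} is a special case of a theorem of Frank and Lieb \cite{FL18}. The obstacle problem for $\int_t^\infty\eta$ is used in \cite{KK24,CKM25}; it has precedents in \cite{DF84} and in the theory of Root's barrier \cite{CW13,GOZ21}. What is new is the direct argument of Section~\ref{sec:saturation}, and the way these ingredients are combined. We use only It\^o's formula and the textbook facts of Section~\ref{sec:facts}; everything else is proved here.

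\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions and notation}
Throughout, $U\subset\R^d$ is a bounded open set, and absolutely continuous measures are identified with their densities. We write $L:=\partial_t-\frac12\Delta$, and $L^\infty_c$ for the bounded measurable functions with compact support. Let $\Gamma$ be the radial fundamental solution of $\frac12\Delta$. For $g\in L^\infty_c$, the potential $\Gamma*g$ is $C^1$, lies in $W^{2,p}_{loc}$ for all $p<\infty$, and satisfies $\frac12\Delta(\Gamma*g)=g$.

We work with the class
\[
\cV:=\{v\in L^1(\R^d)\ |\ v\ge0,\ \ v=0\hbox{ a.e.\ outside }U,\ \ \Delta v\in L^\infty(\R^d)\}.
\]
Each $v\in\cV$ has compact support, so $v=\Gamma*(\frac12\Delta v)$. Thus $v$ is continuous and lies in $W^{2,p}(\R^d)$ for all $p<\infty$. By Fubini's theorem,
\begin{equation}\label{eq:green}
\int vg\,dx=\int(\Gamma*g)\,\tfrac12\Delta v\,dx\qquad\hbox{for }v\in\cV,\ g\in L^\infty_c.
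\end{equation}

Let $\cW$ be the class of functions that lie in the parabolic Sobolev space $W^{2,1}_p(\R^d\times(0,T))$ for all $2\le p<\infty$ and $T<\infty$. Such functions are H\"older continuous up to $t=0$.

\subsection{Standard facts}\label{sec:facts}

\begin{itemize}
\item[(F1)] \cite[Theorems 4.1.8, 4.1.9]{Hor} On a connected open set, a distribution with nonnegative Laplacian is represented by a unique subharmonic (in particular upper semicontinuous) function. A sequence of subharmonic functions that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{loc}$.

\item[(F2)] \cite[Lemma 7.7]{GT} The gradient of a Sobolev function vanishes a.e.\ on its zero set. Hence $\Delta v=0$ a.e.\ on $\{v=0\}$ for $v\in\cV$, and $w_t=\Delta w=0$ a.e.\ on $\{w=0\}$ for $w\in\cW$.

\item[(F3)] \cite[Chapter IV]{LSU} Let $v\in\cV$, and let $F$ be measurable with $|F(x,t)|\le\chi_U(x)$. The problem $Lw=F$, $w(\cdot,0)=v$ has exactly one distributional solution that is bounded on bounded time intervals, and it is given by Duhamel's formula. This solution lies in $\cW$, with norms bounded independently of $F$.

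\item[(F4)] \cite[Section 2.3]{Evans}, \cite[Theorem 4.4.1]{Hor} Distributional solutions of $Lh=0$ are smooth. If $B$ is a ball, and $h\ge0$ solves $Lh=0$ near $B\times(0,t_0]$ and vanishes at a point of $B\times\{t_0\}$, then $h=0$ in $B\times(0,t_0]$.
\end{itemize}

\subsection{Subharmonic order}\label{sec:order}
We follow \cite{CKK24}. For compactly supported measures of equal mass, $\mu\le_{SH}\nu$ means that $\int\varphi\,d\mu\le\int\varphi\,d\nu$ for all $\varphi$ that are smooth and subharmonic on an open set containing both supports. The order holds \emph{with respect to $U$} if there is a possibly randomized stopping time $\tau$ for Brownian motion $W$, not exceeding the exit time from $U$, such that $W_0\sim\mu$, $W_\tau\sim\nu$ and $\E[\tau]<\infty$. Here $\E$ is normalized to have the same total mass as $\mu$.

The next lemma translates $(C_0)$ into analytic terms. No probability is needed after it.

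\begin{lemma}\label{lem:occupation}
If $\eta_0,\nu_0\in L^\infty_c$ and $\eta_0\le_{SH}\nu_0$ with respect to $U$, then there is $v_0\in\cV$ with $\frac12\Delta v_0=\nu_0-\eta_0$.
\end{lemma}

\begin{proof}
The occupation measure $\lambda(A):=\E\int_0^\tau\chi_A(W_t)\,dt$ is finite, nonnegative and concentrated on $U$. It\^o's formula gives
\[
\int\varphi\,(\nu_0-\eta_0)\,dx=\int\tfrac12\Delta\varphi\,d\lambda\qquad\hbox{for }\varphi\in C^\infty_c(\R^d),
\]
that is, $\frac12\Delta\lambda=\nu_0-\eta_0$. Since $\lambda$ has compact support, it has the density $v_0:=\Gamma*(\nu_0-\eta_0)$, which therefore lies in $\cV$.
\end{proof}

\subsection{Strictly subharmonic functions}
The following is contained in \cite[Theorem 16]{FL18}, where the argument is credited to Sodin. In our case the density point argument takes only a few lines.

\begin{lemma}\label{lem:flat}
If $\psi$ is subharmonic on an open set and $\frac12\Delta\psi\ge1$ as a distribution, then $Z:=\{\psi=0\}$ is a null set.
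\end{lemma}

\begin{proof}
Otherwise $Z$ contains a point $x$ at which it has Lebesgue density $1$. For small $r$ let $M(r):=\sup_{B_r(x)}\psi<\infty$. The mean value inequality at $x$ for the subharmonic function $\psi(y)-|y-x|^2/d$ gives
\begin{equation}\label{eq:growth}
M(r)\ge\frac{r^2}{d+2}.
\end{equation}
On the other hand, for all small $r$ and all $y\in B_r(x)$,
\[
\psi(y)\le\frac1{|B_r|}\int_{B_r(y)}\psi\le\frac{|B_{2r}(x)\setminus Z|}{|B_r|}\,M(2r)\le\frac18M(2r).
\]
So $M(2^{-k}r)\le8^{-k}M(r)$ for a small fixed $r$ and all $k$, which contradicts \eqref{eq:growth}.
\end{proof}

\section{Saturation property}\label{sec:saturation}

Given a density $\nu_0$, call $z\in\cV$ \emph{admissible} if $0\le\nu_0+\frac12\Delta z\le1$ a.e., and consider
\begin{equation}\label{eq:primal}
P(\nu_0):=\sup\Big\{\int z\,dx\ \Big|\ z\hbox{ is admissible}\Big\}.
\end{equation}
This is an analytic counterpart of the free target problem of \cite{CKK24}. If $z$ is an occupation density as in Lemma~\ref{lem:occupation}, then $\nu_0+\frac12\Delta z$ is the target distribution and $\int z=\E[\tau]$.

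\begin{theorem}[Saturation]\label{th:saturation}
Let $0\le\nu_0\le\delta\chi_U$ with $\delta<1$. Then $P(\nu_0)$ is finite, and it has a maximizer $z$ such that
\[
\nu_0+\tfrac12\Delta z=\chi_{U\setminus G}\quad\hbox{a.e., for some open set }G\subset U.
\]
\end{theorem}

\begin{proof}
Define
\[
\cS:=\{\Gamma*g\ |\ g\in L^\infty_c,\ g\ge1\hbox{ a.e.\ in }U\},\qquad J(\psi):=\int_U(\psi_+-\nu_0\psi)\,dx.
\]
No sign condition is imposed on $g$ outside $U$. The set $\cS$ is convex and nonempty, and $J$ is positively homogeneous of degree one. Moreover,
\begin{equation}\label{eq:coercive}
J(\psi)=\int_U\big[(1-\nu_0)\psi_++\nu_0\psi_-\big]\,dx\ge(1-\delta)\int_U\psi_+\,dx,
\end{equation}
so $m:=\inf_\cS J$ lies in $[0,\infty)$.

\medskip

{\bf Step 1. The upper bound.} Let $\tilde z$ be admissible and put $\tilde\nu:=\nu_0+\frac12\Delta\tilde z$. By (F2), $0\le\tilde\nu\le\chi_U$. For $\psi=\Gamma*g\in\cS$, \eqref{eq:green} gives
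\[
\int\tilde z\le\int\tilde zg=\int_U\psi\,(\tilde\nu-\nu_0)\le J(\psi).
\]
Hence $P(\nu_0)\le m$.

\medskip

{\bf Step 2. The set $G$.} Take $\psi_n\in\cS$ with $J(\psi_n)\to m$. By \eqref{eq:coercive} and the mean value inequality, the subharmonic functions $\psi_n$ are locally uniformly bounded above in $U$. Apply (F1) on each of the countably many components of $U$ and pass to a diagonal subsequence. Then $\psi_n\to\psi$ a.e.\ in $U$, where on each component either $\psi\equiv-\infty$, or $\psi$ is subharmonic with $\frac12\Delta\psi\ge1$. Set
\[
G:=\{x\in U\ |\ \psi(x)<0\},\qquad\nu:=\chi_{U\setminus G}.
\]
The set $G$ is open because $\psi$ is upper semicontinuous. By Lemma~\ref{lem:flat}, $\psi\ne0$ a.e.\ in $U$.

\medskip

{\bf Step 3. The first variation.} Let $\varphi\in\cS$ and $\eps>0$. Since $(\psi_n+\eps\varphi)/(1+\eps)\in\cS$, we have $J(\psi_n+\eps\varphi)\ge(1+\eps)m$. Therefore
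\[
m\le\lim_{n\to\infty}\frac{J(\psi_n+\eps\varphi)-J(\psi_n)}{\eps}
=\int_U\Big[\frac{(\psi+\eps\varphi)_+-\psi_+}{\eps}-\nu_0\varphi\Big]dx.
\]
The limit is computed by dominated convergence, as the difference quotients of the positive parts are bounded by $|\varphi|$. Since $\psi\ne0$ a.e., the quotient on the right tends to $\nu\varphi$ a.e.\ as $\eps\to0$. A second use of dominated convergence yields
\begin{equation}\label{eq:key}
\int_U(\nu-\nu_0)\,\varphi\,dx\ge m\qquad\hbox{for every }\varphi\in\cS.
\end{equation}

\medskip

{\bf Step 4. Conclusion.} Let $z:=\Gamma*(\nu-\nu_0)$. By Fubini's theorem, \eqref{eq:key} says that
\[
\int zg\,dx\ge m\qquad\hbox{for all }g\in L^\infty_c\hbox{ with }g\ge1\hbox{ a.e.\ in }U.
\]
Take $g=\chi_U+kh$, where $h\in L^\infty_c$ is nonnegative in $U$ and arbitrary elsewhere. Letting $k\to\infty$ gives $\int zh\ge0$. So $z\ge0$ in $U$ and $z=0$ a.e.\ outside $U$. Thus $z\in\cV$, and $z$ is admissible because $\nu_0+\frac12\Delta z=\nu$. Finally, $g=\chi_U$ gives $\int z\ge m$, so $z$ is a maximizer by Step 1.
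\end{proof}

\section{Existence for the supercooled Stefan problem}\label{sec:main}

We use the notion of solution from \cite{KK24,CKK24}, with the initial domain prescribed up to a null set.

\begin{definition}\label{def:weak}
A function $0\le\eta\in L^1(\R^d\times[0,\infty))$ is a \emph{weak solution} of \eqref{eq:stefan} with initial data $\eta_0$ and initial domain $U$ if
\begin{itemize}
\item[(a)] the sets $\{\eta(\cdot,t)>0\}$ are nonincreasing in $t>0$;
\item[(b)] $\limsup_{t\to0^+}\{\eta(\cdot,t)>0\}$, which by (a) is the union of these sets, agrees with $U$ up to a null set;
\item[(c)] for all $\varphi\in C^\infty_c(\R^d\times[0,\infty))$,
\[
\int_0^\infty\!\!\int\Big[(\eta-\chi_{\{\eta>0\}})\varphi_t+\frac12\eta\Delta\varphi\Big]dx\,dt=\int(\chi_U-\eta_0)\,\varphi(\cdot,0)\,dx.
\]
\end{itemize}
\end{definition}

\subsection{The obstacle problem}
For a measurable set $\Sigma\subset U$ and $v\in\cV$, consider
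\begin{equation}\label{eq:obstacle}
w\in\cW,\qquad Lw=-\chi_\Sigma\,\chi_{\{w>0\}}\ \hbox{ a.e.},\qquad w(\cdot,0)=v.
\end{equation}
The first lemma is classical, and we include its proof for completeness.

\begin{lemma}\label{lem:obstacle}
Problem \eqref{eq:obstacle} has a unique solution. If $\frac12\Delta v\le\chi_\Sigma$, then $0\le w\le v$ and $w$ is nonincreasing in $t$.
\end{lemma}

\begin{proof}
Let $\beta_\eps(r):=\min\{r_+/\eps,1\}$. This function is bounded and Lipschitz, so Picard iteration in Duhamel's formula gives a solution of
\[
Lw^\eps=-\chi_\Sigma\,\beta_\eps(w^\eps),\qquad w^\eps(\cdot,0)=v.
\]
By (F3), along a sequence $\eps\to0$ the $w^\eps$ converge to some $w\in\cW$, locally uniformly on $\R^d\times[0,\infty)$ and weakly in $W^{2,1}_2$ on bounded time intervals. On $\{w\ne0\}$ we have $\beta_\eps(w^\eps)\to\chi_{\{w>0\}}$ pointwise, so the equation in \eqref{eq:obstacle} holds a.e.\ there. On $\{w=0\}$ both sides vanish a.e.\ by (F2). This proves existence.

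Write $Nw:=Lw+\chi_\Sigma\chi_{\{w>0\}}$. Suppose that $w_1,w_2\in\cW$ satisfy $Nw_1\le Nw_2$ a.e., and $w_1\le w_2$ at $t=0$. Then $h:=w_1-w_2$ satisfies $Lh\le0$ a.e.\ on $\{h>0\}$, so for every $T$
\[
\frac12\int h_+(\cdot,T)^2\,dx+\frac12\int_0^T\!\!\int|\nabla h_+|^2\,dx\,dt=\int_0^T\!\!\int h_+\,Lh\,dx\,dt\le0.
\]
Hence $w_1\le w_2$. This comparison principle gives uniqueness.

If $\frac12\Delta v\le\chi_\Sigma$, then $Nv=(\chi_\Sigma-\frac12\Delta v)\chi_{\{v>0\}}\ge0$ by (F2). As $N0=0$, comparison gives $0\le w\le v$. For $a>0$, the function $w(\cdot,\cdot+a)$ solves the same equation as $w$ and starts below $v$. It therefore stays below $w$.
\end{proof}

Every weak solution arises from \eqref{eq:obstacle}. This will be used to prove maximality.

\begin{lemma}\label{lem:weak}
Let $\eta$ be a weak solution with initial data $\eta_0\in L^\infty_c$ and initial domain $U$. Put
\[
\Sigma:=\Sigma(\eta),\qquad w(x,t):=\int_t^\infty\eta(x,r)\,dr,\qquad v:=w(\cdot,0).
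\]
Then $v\in\cV$, $\frac12\Delta v=\chi_\Sigma-\eta_0$, and $w$ solves \eqref{eq:obstacle}. In particular, $|\Sigma|=\int\eta_0$.
\end{lemma}

\begin{proof}
Let $s(x):=|\{t>0\ |\ \eta(x,t)>0\}|$. By (a), $\eta(x,t)$ is positive for $0<t<s(x)$ and zero for $t>s(x)$. Hence $\Sigma=U\cap\{s<\infty\}$, and both $\{\eta>0\}$ and $\{w>0\}$ agree a.e.\ with $\{t<s(x)\}$. By (b), $\{s>0\}=U$ up to a null set, so $v=0$ a.e.\ outside $U$.

Testing (c) with products $\phi(x)\zeta(t)$ shows that, for a.e.\ $t>0$,
\begin{equation}\label{eq:integrated}
\eta(\cdot,t)+\chi_{U\cap\{s\le t\}}-\eta_0=\tfrac12\Delta\big(v-w(\cdot,t)\big)
\end{equation}
as distributions on $\R^d$. Since $\eta\in L^1$, we can let $t\to\infty$ along times at which \eqref{eq:integrated} holds and along which $\eta(\cdot,t)$ and $w(\cdot,t)$ tend to $0$ in $L^1$. This gives $\chi_\Sigma-\eta_0=\frac12\Delta v$. So $v\in\cV$, and integrating over $\R^d$ gives $|\Sigma|=\int\eta_0$.

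Subtracting this identity from \eqref{eq:integrated} and using $\eta=-w_t$, we obtain $Lw=-\chi_\Sigma\chi_{\{w>0\}}$ as distributions. Also $0\le w\le v$, and $w(\cdot,t)\to v$ in $L^1$ as $t\to0$. Thus $w\in\cW$ by (F3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Take $\nu_0$ from $(C_0)$, $v_0$ from Lemma~\ref{lem:occupation}, and $z$, $G$ from Theorem~\ref{th:saturation}. Set
\begin{equation}\label{eq:v}
\Sigma:=U\setminus G,\qquad v:=v_0+z\in\cV,\qquad\hbox{so that}\quad\tfrac12\Delta v=\chi_\Sigma-\eta_0.
\end{equation}
Let $w$ solve \eqref{eq:obstacle}. By Lemma~\ref{lem:obstacle}, $0\le w\le v$ and $w$ is nonincreasing in $t$.

\medskip

{\bf Step 1. $v>0$ a.e.\ in $U$.} Where $v$ vanishes, so do $v_0$ and $z$. By (F2), $\eta_0=\nu_0=\chi_\Sigma$ a.e.\ on $\{v=0\}$. As $\nu_0<1$, the common value is $0$. Since $\eta_0>0$ in $U$, the set $U\cap\{v=0\}$ is null.

\medskip

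{\bf Step 2. The function $\eta$.} Consider the open set
\[
\Omega:=\{(x,t)\in U\times(0,\infty)\ |\ w(x,t)>0\}.
\]
It agrees with $\{w>0\}$ up to a null set, because $w\le v$. In $\Omega$ we have $Lw=-\chi_\Sigma(x)$, which does not depend on $t$. So $-w_t$ is a nonnegative solution of the heat equation there, smooth by (F4). Define $\eta$ to be this smooth function in $\Omega$, and $0$ elsewhere. By (F2), $\eta=-w_t$ a.e., and hence $\iint\eta\le\int v<\infty$.

We claim that $\{\eta>0\}=\Omega$. Suppose that $\eta$ vanishes at some $(x_0,t_0)\in\Omega$. By the continuity and monotonicity of $w$, there is a ball $B\ni x_0$ with $B\times(0,t_0]\subset\Omega$. By (F4), $\eta=0$ in this cylinder, so $w=v$ there. The equation for $w$ then gives $\frac12\Delta v=\chi_\Sigma$ a.e.\ in $B$. By \eqref{eq:v} this means $\eta_0=0$ a.e.\ in $B\subset U$, a contradiction.

Thus $\{\eta>0\}$ is open, and its time slices decrease. Their union is $U\cap\{v>0\}$, since $w$ is continuous up to $t=0$. By Step 1 this is $U$ minus a null set. We have proved (a), (b) and the first property in the theorem.

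\medskip

{\bf Step 3. The equation.} In the open set $G\times(0,\infty)$, $w$ is a nonnegative solution of $Lw=0$. If it vanished at a point of this set, then by (F4) and continuity $v$ would vanish on a ball in $G$, contrary to Step 1. Hence
\begin{equation}\label{eq:nofreeze}
G\times(0,\infty)\subset\{\eta>0\}.
\end{equation}
It follows that $\chi_{\{\eta>0\}}=\chi_\Sigma\chi_{\{w>0\}}+\chi_G$ a.e., and \eqref{eq:obstacle} becomes
\[
\eta-\chi_{\{\eta>0\}}=-\tfrac12\Delta w-\chi_G.
\]
For $\varphi\in C^\infty_c(\R^d\times[0,\infty))$, integration by parts gives
\begin{align*}
\iint(\eta-\chi_{\{\eta>0\}})\varphi_t
&=-\iint\tfrac12w\,\Delta\varphi_t+\int\chi_G\,\varphi(\cdot,0)\\
&=-\iint\tfrac12\eta\,\Delta\varphi+\int\big(\tfrac12\Delta v+\chi_G\big)\varphi(\cdot,0).
\end{align*}
By \eqref{eq:v}, $\frac12\Delta v+\chi_G=\chi_U-\eta_0$. So (c) holds and $\eta$ is a weak solution.

\medskip

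{\bf Step 4. Maximality.} By \eqref{eq:nofreeze}, $\Sigma(\eta)\subset\Sigma$. Both sets have measure $\int\eta_0$, by Lemma~\ref{lem:weak} and \eqref{eq:v} respectively. So they agree up to a null set.

Let $\tilde\eta$ be a weak solution with the same data and with $\chi_\Sigma\le_{SH}\chi_{\Sigma(\tilde\eta)}$. Let $\tilde\Sigma,\tilde w,\tilde v$ be associated with $\tilde\eta$ by Lemma~\ref{lem:weak}. For $0\le g\in C^\infty_c(\R^d)$, the function $\Gamma*g$ is smooth and subharmonic on $\R^d$. So \eqref{eq:green} gives
\[
\int(\tilde v-v)\,g=\int(\Gamma*g)\,(\chi_{\tilde\Sigma}-\chi_\Sigma)\ge0,
\]
and therefore $\tilde v\ge v$. The function $\tilde z:=\tilde v-v_0$ then satisfies
\[
\tilde z\ge z\ge0,\qquad\nu_0+\tfrac12\Delta\tilde z=\chi_{\tilde\Sigma},
\]
so it is admissible in \eqref{eq:primal}. As $z$ maximizes the integral, $\tilde z=z$. Hence $\tilde v=v$ and $\chi_{\tilde\Sigma}=\chi_\Sigma$ a.e. By the uniqueness in Lemma~\ref{lem:obstacle}, $\tilde w=w$, and differentiating in $t$ gives $\tilde\eta=\eta$ a.e. \qed

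\begin{remark}
The bound $\nu_0\le\delta$ was used only for the local upper bound on $\psi_n$ in Theorem~\ref{th:saturation}, and to know that $\nu_0<1$ in Step 1 above. So the proof is unchanged if $\nu_0\le\chi_U$ and $\|\nu_0\|_{L^\infty(K)}<1$ for each compact $K\subset U$. Taking $\nu_0=\eta_0$, we see that the conclusion of Theorem~\ref{thm:A} holds whenever $\eta_0$ is continuous in $U$ with $0<\eta_0<1$ there, even if it tends to $1$ at $\partial U$. The sharp existence criterion conjectured in \cite{CKK24} allows $\nu_0$ to equal $1$ inside $U$, and is not addressed here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCH17} M. Beiglb\"ock, A. M. G. Cox and M. Huesmann, \emph{Optimal transport and Skorokhod embedding}, Invent. Math. 208 (2017).

\bibitem{ChKM26} K. H. Chau, Y.-H. Kim and M. Murugan, \emph{Uniqueness of the maximal solution of the supercooled Stefan problem in 1D}, arXiv:2601.00234.

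\bibitem{CKK24} S. Choi, I. C. Kim and Y.-H. Kim, \emph{Existence for the supercooled Stefan problem in general dimensions}, arXiv:2402.17154.

\bibitem{CKM25} R. Chu, I. Kim and S. Munoz, \emph{The supercooled Stefan problem: fractal freezing and the fine structure of maximal solutions}, arXiv:2512.10138.

\bibitem{CW13} A. M. G. Cox and J. Wang, \emph{Root's barrier: construction, optimality and applications to variance options}, Ann. Appl. Probab. 23 (2013).

\bibitem{DNS22} F. Delarue, S. Nadtochiy and M. Shkolnikov, \emph{Global solutions to the supercooled Stefan problem with blow-ups: regularity and uniqueness}, Probab. Math. Phys. 3 (2022).

\bibitem{DF84} E. DiBenedetto and A. Friedman, \emph{The ill-posed Hele-Shaw model and the Stefan problem for supercooled water}, Trans. Amer. Math. Soc. 282 (1984).

\bibitem{Evans} L. C. Evans, \emph{Partial Differential Equations}, 2nd ed., Amer. Math. Soc., 2010.

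\bibitem{FL18} R. L. Frank and E. H. Lieb, \emph{A `liquid-solid' phase transition in a simple model for swarming, based on the `no flat-spots' theorem for subharmonic functions}, Indiana Univ. Math. J. 67 (2018); arXiv:1607.07971.

\bibitem{GOZ21} P. Gassiat, H. Oberhauser and C. Z. Zou, \emph{A free boundary characterisation of the Root barrier for Markov processes}, Probab. Theory Related Fields 180 (2021).

\bibitem{GKP19} N. Ghoussoub, Y.-H. Kim and A. Z. Palmer, \emph{PDE methods for optimal Skorokhod embeddings}, Calc. Var. Partial Differential Equations 58 (2019).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GHR88} M. Goldstein, W. Haussmann and L. Rogge, \emph{On the mean value property of harmonic functions and best harmonic $L^1$-approximation}, Trans. Amer. Math. Soc. 305 (1988), 505--515.

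\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{KK24} I. C. Kim and Y.-H. Kim, \emph{The Stefan problem and free targets of optimal Brownian martingale transport}, Ann. Appl. Probab. 34 (2024); arXiv:2110.03831.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{She70} B. Sherman, \emph{A general one-phase Stefan problem}, Quart. Appl. Math. 28 (1970).

\end{thebibliography}

\end{document}
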